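# Densely defined multipliers of complete Pick spaces: two denominators suffice, one does not

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jury and Martin proved that a densely defined operator commuting with the multipliers of a complete Pick space is multiplication by a function $h$. They asked whether $h$ is a quotient of multipliers with a cyclic denominator. We prove that $h$ always has two jointly cyclic denominators, and that two is optimal. For unitarily invariant complete Pick spaces on the ball of $\mathbb C^d$, $d\ge2$, their question has a positive answer exactly when the kernel is bounded. On the Drury–Arveson space we give an explicit counterexample that is continuous on the closed ball. We also answer their second question, on shift invariance of the domain of the adjoint, in the negative.

## 1. Introduction

A *complete Pick space* is a Hilbert function space $\mathcal H$ on a set $X$ with kernel
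$$k(x,y)=\frac1{1-\langle u(x),u(y)\rangle},$$
where $u$ maps $X$ into the open unit ball of a Hilbert space. Let $\mathcal M$ be its multiplier algebra. We write $\|\cdot\|$ for the norm of $\mathcal H$ and $\|\cdot\|_{\mathcal M}$ for the multiplier norm. A *submodule* is an $\mathcal M$-invariant linear subspace, not necessarily closed. A linear operator $T$ is *affiliated* with $\mathcal M$ if its domain is a dense submodule and $T(\varphi f)=\varphi Tf$ for all $\varphi\in\mathcal M$.

For a function $h$ on $X$, let $M_h$ be the closed operator of multiplication by $h$ on $\operatorname{Dom}h=\{f\in\mathcal H:hf\in\mathcal H\}$. We use the same notation for matrix functions. A multiplier $a$ is *cyclic* if $a\mathcal H$ is dense; such a multiplier has no zeros. Put
$$\mathcal D=\{h:\operatorname{Dom}h\text{ is dense}\},\qquad N^+=\{b/a:\ a,b\in\mathcal M,\ a\text{ cyclic}\}.$$
The *Smirnov class* $N^+$ is contained in $\mathcal D$.

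### Previous results

For the Hardy space of the disc, $\mathcal D=N^+$ (Suárez [Su], Sarason [Sa]). Aleman, Hartz, McCarthy and Richter [AHMR] proved that $\mathcal H\subset N^+$ for every complete Pick space.

The best general result known to me is the main theorem of Jury and Martin [JM, Theorem 2.4]. It says that an affiliated operator is a restriction of some $M_h$, and that $ah\in\mathcal M$ for some nonzero $a\in\mathcal M$. Assuming that nonzero multipliers are injective, they also show that its closure is $M_h$ [JM, §6]. They pose two questions.

1. Is $\mathcal D=N^+$ in every complete Pick space?
2. If $h$ is a densely defined multiplier of the Drury–Arveson space $H^2_d$, is $\operatorname{Dom}M_h^*$ invariant under multiplication by $z_1,\dots,z_d$?

The noncommutative analogues of both have positive answers [JM3]. I know of no earlier solution of either question as posed.

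### New results

The existence of a nonzero denominator does not characterize $\mathcal D$ [JM, §8]. The first theorem replaces it by a condition that does.

**Theorem A.** *Let $\mathcal H$ be any complete Pick space.*

1. *If $T$ is affiliated with $\mathcal M$, then $T$ is closable and $\overline T=M_h$ for a unique $h\in\mathcal D$.*
2. *A function $h$ belongs to $\mathcal D$ if and only if there are $p,q\in\mathcal M$ such that $ph,qh\in\mathcal M$ and $p\mathcal M+q\mathcal M$ is dense in $\mathcal H$. The graph of $M_h$ is then the closed submodule generated by $(p,ph)$ and $(q,qh)$.*
3. *If $T$ is an affiliated operator from $\mathcal H^n$ to $\mathcal H^m$, then $\overline T=M_h$ for a unique $m\times n$ matrix $h$ over $\mathcal D$. Its graph is generated by $n+1$ vectors with entries in $\mathcal M$.*

Next consider unitarily invariant complete Pick spaces on the ball $\mathbb B_d$, $d<\infty$. Their kernels are
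$$k(z,w)=\kappa(\langle z,w\rangle),\qquad \kappa(t)=\sum_{n\ge0}c_nt^n=\Big(1-\sum_{n\ge1}\beta_nt^n\Big)^{-1},\tag{1}$$
where $\beta_n\ge0$, $\beta_1>0$, and $\kappa$ has radius of convergence $1$. The choice $c_n=1$ gives $H^2_d$, and $c_n=1/(n+1)$ gives the Dirichlet space. Baire category in $\mathcal D$ refers to the complete metric constructed in Section 2.

**Theorem B.** *Let $\mathcal H$ have the kernel (1).*

1. *If $d\ge2$, then $\mathcal D=N^+$ if and only if $\sum c_n<\infty$.*
2. *If $d\ge2$ and $\sum c_n=\infty$, then for all $h$ outside a meagre subset of $\mathcal D$, every function in $\operatorname{Dom}h$ has a zero in $\mathbb B_d$. In these spaces the numbers $2$ and $n+1$ in Theorem A cannot be lowered.*
3. *For $H^2_d$ with $d\ge2$, there is such an $h$ that is continuous on $\overline{\mathbb B}_d$.*
4. *Let $d=1$. If $(c_n)$ is summable or nonincreasing, then $\mathcal D=N^+$. If $\sum c_n=\infty$ and $\sup c_n/c_{n-1}=\infty$, then $N^+$ is meagre in $\mathcal D$. Kernels of the latter kind exist.*

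Question 2 has a negative answer even for a Smirnov function of one variable.

**Theorem C.** *Let $d\ge2$ and*
$$h(z)=e^{\Psi(z_1)},\qquad \Psi(\zeta)=(1-\zeta)^{-1/10}\big(5+\cos\log(1-\zeta)\big).$$
*Then $h\in N^+(H^2_d)$, and $\operatorname{Dom}M_h^*$ is not invariant under multiplication by any nonzero linear form.*

## 2. Denominators and a complete metric

The function $\langle u(\cdot),u(y)\rangle$ has multiplier norm at most $\|u(y)\|<1$. So every kernel function is an invertible multiplier, and $\mathcal M$ is dense in $\mathcal H$.

Fix $x_0\in X$. Composing $u$ with a ball automorphism that sends $u(x_0)$ to $0$ replaces $k(x,y)$ by
$$\frac{k(x_0,x_0)\,k(x,y)}{k(x,x_0)\,k(x_0,y)}.$$
This only changes the norm of $\mathcal H$ to an equivalent one. We therefore assume $k(\cdot,x_0)=1$. Then $\|1\|=1$ and $f(x_0)=\langle f,1\rangle$. For the kernels (1) we take $x_0=0$.

We use the following result.

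**Factorization theorem** ([AHMR, Theorem 1.1 and Lemma 2.3]). *If $f\in\mathcal H$ and $\|f\|\le1$, then $f=\varphi/(1-\psi)$ with $\|\varphi\|_{\mathcal M},\|\psi\|_{\mathcal M}\le1$ and $\psi(x_0)=0$. The multiplier $1-\psi$ is cyclic.*

Put
$$\mathcal B=\{a\in\mathcal M:\|a\|_{\mathcal M}\le1,\ a(x_0)\ge0\},\qquad \delta(a)=1-a(x_0).$$
The set $\mathcal B$ is closed under products and pointwise limits. For $a,b\in\mathcal B$,
$$\delta(ab)\le\delta(a)+\delta(b),\qquad \|1-a\|^2\le2\delta(a).$$
If $a_j\in\mathcal B$ and $\delta(a_j)\to0$, it follows that $a_jf\to f$ for $f\in\mathcal M$, and hence for all $f\in\mathcal H$.

**Lemma 1.** *Let $a_j\in\mathcal B$ with $\sum\delta(a_j)<\infty$. The tails $A_j=\prod_{i\ge j}a_i$ converge in $\mathcal H$, belong to $\mathcal B$, and satisfy*
$$A_j=a_jA_{j+1},\qquad \delta(A_j)\le\sum_{i\ge j}\delta(a_i).$$
*If every $a_j$ is cyclic, so is $A_1$.*

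*Proof.* For $j\le l<m$,
$$\|a_j\cdots a_l-a_j\cdots a_m\|^2\le\|1-a_{l+1}\cdots a_m\|^2\le2\sum_{i>l}\delta(a_i).$$
This gives convergence, and the stated relations pass to the limit. If every $a_j$ is cyclic, then $\overline{A_1\mathcal H}=\overline{A_j\mathcal H}$ for all $j$. Since $A_jf\to f$, this space is $\mathcal H$. ∎

**Lemma 2.** *Let $f\in\mathcal H$.*

(a) *If $f\neq0$, there is a cyclic multiplier $\theta$ with $\|\theta\|_{\mathcal M}\le2/\|f\|$, $\theta f\in\mathcal B$ and $(\theta f)(x_0)=|f(x_0)|/\|f\|$.*

(b) *For each $s>0$ there is a cyclic $\eta\in\mathcal B$ with $\delta(\eta)\le s$ and $\|\eta f\|_{\mathcal M}\le\|f\|/s$.*

*Proof.* Write $f=\|f\|\varphi/(1-\psi)$. For (a), take a suitable unimodular multiple of $(1-\psi)/\|f\|$. For (b), take $\eta=(1-\psi)/(1+s-\psi)$. It is contractive by von Neumann's inequality, $\eta(x_0)=1/(1+s)$, and $\eta f=\|f\|\varphi/(1+s-\psi)$. ∎

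In particular, finitely many functions in $\mathcal H$ can be multiplied into $\mathcal M$ by one zero-free multiplier. Consequently:

> **(Z)** If $\operatorname{Dom}h$ contains a zero-free function, then there is a zero-free $a\in\mathcal M$ with $ah\in\mathcal M$.

The next lemma is a variant of the approximate unit lemma of Aleman, Hartz, McCarthy and Richter quoted in [JM, §7].

**Lemma 3.** *If $D\subset\operatorname{Dom}h$ is a submodule that is dense in $\mathcal H$, and $\varepsilon>0$, then there is $a\in D\cap\mathcal B$ with $\delta(a)<\varepsilon$ and $ah\in\mathcal M$. Moreover,*
$$h\in\mathcal D\iff\inf\{\delta(a):a\in\mathcal B,\ ah\in\mathcal M\}=0.\tag{2}$$

*Proof.* Apply Lemma 2(a) to an $f\in D$ close to $1$. This gives $a_0\in D\cap\mathcal B$ with $\delta(a_0)<\varepsilon/2$. Apply Lemma 2(b) to $a_0h$ with $s=\varepsilon/2$, and set $a=\eta a_0$. This proves the first assertion and one direction of (2). Conversely, if $a_jh\in\mathcal M$ and $\delta(a_j)\to0$, then $a_jf\in\operatorname{Dom}h$ and $a_jf\to f$ for every $f\in\mathcal H$. ∎

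By (2), $\mathcal D$ is an algebra. It contains $\mathcal H$. Define
$$\nu(h)=\inf\{\delta(a)+\|ah\|_{\mathcal M}:a\in\mathcal B,\ ah\in\mathcal M\}.$$
Multiplying denominators gives $\nu(g+h)\le\nu(g)+\nu(h)$. Lemma 2(b), optimized over $s$, gives
$$\nu(h)\le\delta(a)+2\|ah\|^{1/2}\qquad(a\in\mathcal B,\ ah\in\mathcal H).\tag{3}$$
The function $\nu$ plays the role of the classical metric on the Smirnov class of the disc [Y].

**Proposition 4.** *The formula $\nu(g-h)$ defines a complete metric on $\mathcal D$. Convergence in this metric implies pointwise convergence. Every dense subset of $\mathcal H$ is dense in $\mathcal D$.*

*Proof.* If $\nu(h_j)\to0$, there are $a_j\in\mathcal B$ with $a_j\to1$ and $a_jh_j\to0$ pointwise. So $h_j\to0$ pointwise. In particular $\nu(h)=0$ only for $h=0$.

For completeness it suffices to sum a series $\sum g_j$ in $\mathcal D$ with $\nu(g_j)<2^{-j}$. Choose $a_j\in\mathcal B$ with $\delta(a_j)+\|a_jg_j\|_{\mathcal M}<2^{-j}$, and form the tails $A_j$. Since $a_j\to1$ pointwise, $R_j=\sum_{i\ge j}g_i$ converges pointwise. Also
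$$\delta(A_j)+\|A_jR_j\|_{\mathcal M}\le2^{1-j}.$$
Multiplying $A_j$ by denominators of $g_1+\dots+g_{j-1}$ and using (2), we get $R_1\in\mathcal D$. Since $\nu(R_j)\to0$, the series converges to $R_1$.

Finally, let $h\in\mathcal D$ and choose $a_j\in\mathcal B$ with $a_jh\in\mathcal M$ and $\delta(a_j)\to0$. By (3),
$$\nu(h-a_jh)\le\delta(a_i)+2\|(1-a_j)a_ih\|^{1/2}.$$
Letting $j\to\infty$ and then $i\to\infty$ shows that $\mathcal H$ is dense in $\mathcal D$. The inclusion $\mathcal H\to\mathcal D$ is continuous by (3) with $a=1$. ∎

## 3. Proof of Theorem A

**Step 1: scalar operators.** Let $D=\operatorname{Dom}T$, $a\in D\cap\mathcal M$ and $f\in D$. Choose a zero-free $\eta\in\mathcal M$ with $\eta f\in\mathcal M$. Then
$$\eta a\,Tf=T(\eta af)=\eta f\,Ta,$$
so $a\,Tf=f\,Ta$.

By Lemma 3 with $h=0$, for each $x$ there is $a\in D\cap\mathcal M$ with $a(x)\ne0$. Set $h(x)=(Ta)(x)/a(x)$. Then $Tf=hf$ for all $f\in D$, and this identity determines $h$. Thus $T\subset M_h$.

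By Lemma 3, choose $a_j\in D\cap\mathcal B$ with $a_jh\in\mathcal M$ and $\delta(a_j)\to0$. Let $f\in\operatorname{Dom}h$. Approximating $f$ by multipliers shows that $(a_jf,a_jhf)$ lies in the closure of the graph of $T$. These vectors converge to $(f,hf)$. Hence $\overline T=M_h$.

**Step 2: systems.** Now let $D=\operatorname{Dom}T\subset\mathcal H^n$. We claim that the ideal
$$J=\{a\in\mathcal M:a\mathcal M^n\subset D\}$$
is dense in $\mathcal H$.

Choose $n\times n$ matrices $G_j$ with columns in $D$ such that $G_j\to I$ entrywise in $\mathcal H$. Apply Lemma 2(b) to the entries of $G_j-I$ and multiply the results. This gives $\eta_j\in\mathcal B$ with $\delta(\eta_j)\to0$ and $\eta_j(G_j-I)\to0$ in multiplier norm. By Cramer's rule, $\det(\eta_jG_j)\in J$. Also $\det(\eta_jG_j)-\eta_j^n\to0$ in $\mathcal M$. So $1$ is in the closure of $J$ in $\mathcal H$, which proves the claim.

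Let $\mathbf e_l$ be the coordinate vectors. Apply Step 1 to the operators $a\mapsto(T(a\mathbf e_l))_i$ on $J$. We obtain a matrix $h$ over $\mathcal D$ with $T(av)=ahv$ for $a\in J$ and $v\in\mathcal M^n$. Given $f\in D$, choose a zero-free $\eta\in\mathcal M$ with $\eta f\in\mathcal M^n$. Then $a\eta\,Tf=a\eta\,hf$ for all $a\in J$, so $Tf=hf$. Again $h$ is unique.

Apply Lemma 3 to $J$ and each entry of $h$, and multiply the results. We obtain $a_j\in J\cap\mathcal B$ such that
$$\delta(a_j)<2^{-j}\quad\text{and}\quad a_jh\text{ has entries in }\mathcal M.$$
As in Step 1, it follows that $\overline T=M_h$.

**Step 3: generators.** Let $A_j$ be the tails of $\prod a_j$, for the $a_j$ just chosen. Consider the $n\times(n+1)$ matrices $P=[I_n\ \ 0]$ and $Q=[0\ \ I_n]$. For numbers $\varepsilon_j>0$ to be chosen, put
$$C_j=\begin{pmatrix}a_jP+\varepsilon_jQ\\ 1\ \ 0\ \cdots\ 0\end{pmatrix},\qquad U_1=I_{n+1},\qquad U_{j+1}=C_jU_j.$$
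For $n=1$ this is the recursion for the convergents of a continued fraction. Since $\det C_j=\pm\varepsilon_j^n$, every $U_j$ is invertible over $\mathcal M$.

Set $F_j=A_jPU_j$ and $V_j=U_j^{-1}P^{\mathsf t}$. Using $A_j=a_jA_{j+1}$, we have
$$F_jV_j=A_jI_n,\qquad E_j:=F_{j+1}-F_j=\varepsilon_jA_{j+1}QU_j.$$
The matrices $U_j,V_1,\dots,V_j$ depend only on $\varepsilon_1,\dots,\varepsilon_{j-1}$, and $A_{j+1}h$ has entries in $\mathcal M$. So we can choose $\varepsilon_j$ inductively so small that
$$E_j,\quad hE_j,\quad E_jV_1,\ \dots,\ E_jV_j$$
all have multiplier norm at most $2^{-j}$.

Let $F=F_1+\sum_jE_j$. Both $F$ and $hF$ have entries in $\mathcal M$, and
$$\|FV_j-A_jI_n\|_{\mathcal M}\le\sum_{i\ge j}\|E_iV_j\|_{\mathcal M}\le2^{1-j}.$$
Thus $FV_jv\to v$ in $\mathcal H^n$ for every $v\in\mathcal M^n$. So $F\mathcal M^{n+1}$ is a dense submodule. By Step 2, the restriction of $M_h$ to this submodule has closure $M_h$. In other words, the $n+1$ columns of $\binom{F}{hF}$ generate the graph. This proves part 3.

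For $n=1$ we get $F=(p,q)$ as in part 2. Conversely, for any pair as in part 2, the dense submodule $p\mathcal M+q\mathcal M$ lies in $\operatorname{Dom}h$, and it is a core by Step 1. ∎

## 4. An explicit counterexample on the Drury–Arveson space

We prove Theorem B(3). For $0<r<1$ write $\mathbf r=(r,0,\dots,0)$. If $a$ is holomorphic and zero-free on $\mathbb B_d$ and $|a|\le1$, then Harnack's inequality on the $z_1$-disc gives
$$|a(\mathbf r)|\ge|a(0)|^{(1+r)/(1-r)}.\tag{4}$$

We use two standard facts about $H^2_d$. First, the monomials are orthogonal and
$$\|z^\alpha\|_{\mathcal M}^2=\|z^\alpha\|^2=\alpha!/|\alpha|!.$$
The equality of the two norms follows from $\prod_i\binom{\alpha_i+\gamma_i}{\alpha_i}\le\binom{|\alpha|+|\gamma|}{|\alpha|}$. Second, composition with an automorphism of the ball preserves multiplier norms. We use the involutive automorphisms
$$\Phi_r(z)=\frac{\big(r-z_1,\ \sqrt{1-r^2}\,z_2,\ \dots,\ \sqrt{1-r^2}\,z_d\big)}{1-rz_1},$$
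which exchange $0$ and $\mathbf r$.

The construction rests on the fact, also used in [JM, §8], that multiplication by a coordinate can shrink norms drastically. For $n\ge1$ put $r_n=\tanh n$ and $K_n=2^{8^n}$. With $j=K_n^8$ and $N=j^2$, let
$$P_n=K_n\binom{j+N}{j}^{1/2}z_1^jz_2^N.$$
Then
$$\|P_n\|_{\mathcal M}=\|P_n\|=K_n,\qquad \|z_1P_n\|_{\mathcal M}^2=K_n^2\,\frac{j+1}{j^2+j+1}\le K_n^{-6}.$$
By Stirling's formula,
$$\sup_{\mathbb B_d}|P_n|^2=K_n^2\binom{j+N}{j}\frac{j^jN^N}{(j+N)^{j+N}}\sim\frac{K_n^2}{\sqrt{2\pi j}}=O(K_n^{-2}).$$
Therefore the series
$$h=\sum_{n\ge1}g_n,\qquad g_n=P_n\circ\Phi_{r_n},$$
converges uniformly on $\overline{\mathbb B}_d$.

**The domain is dense.** Let $a_n=(r_n-z_1)/(1-r_nz_1)\in\mathcal B$. Since $\sum(1-r_n)<\infty$, we may form the tails $A_n$. We have $\|a_ng_n\|_{\mathcal M}=\|z_1P_n\|_{\mathcal M}\le K_n^{-3}$, so
$$\Big\|A_n\sum_{m\ge n}g_m\Big\|_{\mathcal M}\le1.\tag{5}$$
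Each $g_m$ is a multiplier. Hence $A_nh\in\mathcal M$, and $h\in\mathcal D$ by (2).

**Every function in the domain has a zero.** Suppose not. By (Z) and scaling, there is a zero-free $a$ with $\|a\|_{\mathcal M},\|ah\|_{\mathcal M}\le1$. Write $g_n=h-\sum_{m<n}g_m-\sum_{m>n}g_m$. By (5), for $n\ge2$,
$$\|aA_{n+1}g_n\|_{\mathcal M}\le2+\sum_{m<n}K_m\le3K_{n-1}.$$
For any $\varphi\in\mathcal M$, the homogeneous part of $(\varphi\circ\Phi_{r_n})P_n$ of degree $\deg P_n$ is $\varphi(\mathbf r_n)P_n$. Hence
$$\|\varphi g_n\|_{\mathcal M}\ge\|(\varphi\circ\Phi_{r_n})P_n\|\ge K_n|\varphi(\mathbf r_n)|.$$
Take $\varphi=aA_{n+1}$. The number $A_{n+1}(\mathbf r_n)=\prod_{l\ge1}\tanh l$ is positive and independent of $n$. It follows that
$$|a(\mathbf r_n)|=O(K_{n-1}/K_n)=O\big(2^{-7\cdot8^{n-1}}\big).$$
But (4) gives $|a(\mathbf r_n)|\ge|a(0)|^{e^{2n}}$. Since $e^2<8$, this is a contradiction. ∎

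## 5. Unitarily invariant kernels

Let $\mathcal H$ have the kernel (1). The monomials form an orthogonal basis, with
$$\|z^\alpha\|^2=\frac{\alpha!}{|\alpha|!\,c_{|\alpha|}}.$$
Polynomials are multipliers, because $(1-\beta_1\langle z,w\rangle)k(z,w)$ is a positive kernel.

The coefficient $c_n$ is the sum of $\beta_{n_1}\cdots\beta_{n_l}$ over all compositions $n=n_1+\dots+n_l$. Concatenating compositions gives $c_{m+n}\ge c_mc_n$. By Fekete's lemma, $\lim c_n^{1/n}=\sup c_n^{1/n}=1$. So $c_n\le1$, and every function holomorphic near $\overline{\mathbb B}_d$ belongs to $\mathcal H$. In particular, a polynomial $f$ without zeros in $\overline{\mathbb B}_d$ is cyclic, since $1/f\in\mathcal H$.

### 5.1 A criterion for failure

**Proposition 5.** *Suppose that $\sum c_n=\infty$, and that for every $r\in(0,1)$ there is a sequence $g_j\in\mathcal H$ with these properties:*

(i) $\|(z_1-r)g_j\|\to0$;

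(ii) *if $a_j$ and $a_jg_j$ are bounded sequences in $\mathcal M$, then $a_j(\mathbf r)\to0$.*

*Then the set of $h\in\mathcal D$ for which $\operatorname{Dom}h$ contains a zero-free function is meagre. This set contains $N^+$.*

*Proof.* For $L\in\mathbb N$, let $Z_L$ consist of the $h\in\mathcal D$ for which there is a zero-free $a$ with
$$a(0)=1,\qquad\|a\|_{\mathcal M}\le L,\qquad\|ah\|_{\mathcal M}\le L.$$
By (Z), the set in question is $\bigcup_L Z_L$. Each $Z_L$ is closed. This follows from the theorems of Montel and Hurwitz, because $\nu$-convergence implies pointwise convergence and multiplier bounds pass to pointwise limits.

Multiplying denominators gives $Z_L-Z_L\subset Z_{L'}$ with $L'=2L^2$. If $Z_L$ had an interior point, then $Z_{L'}$ would contain $\{h\in\mathcal D:\nu(h)<\varepsilon\}$ for some $\varepsilon\in(0,1)$. We show that this is impossible.

Choose $r<1$ and $l$ with $S=\sum_{n\le l}c_nr^{2n}>1/\varepsilon$. Put
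$$q=1-S^{-1}\sum_{n\le l}c_nr^nz_1^n.$$
This polynomial is divisible by $z_1-r$, and $q(0)=\|q\|^2=1-1/S$. Lemma 2(a) gives $a\in\mathcal B\cap(z_1-r)\mathcal M$ with
$$\delta(a)=1-\sqrt{1-1/S}\le1/S<\varepsilon.$$
By (i), $\|ag_j\|\to0$. By (3), $\nu(g_j)<\varepsilon$ for large $j$, so $g_j\in Z_{L'}$.

Let $a_j$ be the corresponding zero-free denominators. Inequality (4), applied to $a_j/L'$, bounds $|a_j(\mathbf r)|$ below by a positive constant. This contradicts (ii). ∎

### 5.2 Proof of Theorem B(2)

Let $d\ge2$, fix $r\in(0,1)$, and put $t=r^2$. We construct the sequence required in Proposition 5. For $N\ge0$ set
$$\omega_j=\|z_1^jz_2^N\|^{-2}=c_{N+j}\binom{N+j}{j},\qquad W=\sum_{j\ge0}\omega_jt^j=\frac{\kappa^{(N)}(t)}{N!}.$$
Let $\mu_N$ and $\sigma_N^2$ be the mean and variance of the probability distribution $(\omega_jt^j/W)_{j\ge0}$. Then
$$\mu_N=\frac{t\,\kappa^{(N+1)}(t)}{\kappa^{(N)}(t)}.$$
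The mean of $j(j-1)$ is $t^2\kappa^{(N+2)}(t)/\kappa^{(N)}(t)=\mu_N\mu_{N+1}$. Hence
$$\sigma_N^2=\mu_N(1+\mu_{N+1}-\mu_N).\tag{6}$$

From $c_{n+1}\ge c_1c_n$ we get $\kappa^{(N+1)}(t)\ge c_1(N+1)\kappa^{(N)}(t)$. Thus $\mu_N\to\infty$, and so $\mu_{N+1}\ge\mu_N$ for infinitely many $N$. By (6), $\sigma_N\to\infty$ along these $N$.

For such an $N$, define
$$G(\zeta)=\sum_{j\ge0}(j-\mu_N)\,\omega_jr^j\zeta^j\qquad(|\zeta|<1/r).$$
Then $G(r)=0$ and
$$rG'(r)=\|z_2^NG(z_1)\|^2=W\sigma_N^2.$$
The function
$$g_N=W^{-1/2}\sigma_N^{-3/2}\,z_2^N\,\frac{G(z_1)}{z_1-r}$$
is holomorphic near the closed ball, so it lies in $\mathcal H$. Since $\|(z_1-r)g_N\|=\sigma_N^{-1/2}$, property (i) holds.

For $a\in\mathcal M$, the orthogonal projection of $ag_N$ onto the closed span of $\{z_1^jz_2^N:j\ge0\}$ is $a(z_1,0,\dots,0)\,g_N$. On this span, the Cauchy–Schwarz inequality gives $|f(r)|\le W^{1/2}\|z_2^Nf(z_1)\|$. Therefore
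$$\|ag_N\|\ge W^{-1}\sigma_N^{-3/2}G'(r)\,|a(\mathbf r)|\ge\sigma_N^{1/2}|a(\mathbf r)|.$$
This proves (ii). Proposition 5 gives the category statement. By Baire's theorem there is $h\in\mathcal D$ whose domain contains no zero-free function. In particular $\mathcal D\ne N^+$.

For optimality, take such an $h$ and consider multiplication by the row $(h,0,\dots,0)$, from $\mathcal H^n$ to $\mathcal H$. Suppose its graph were generated by $n$ vectors. Their $\mathcal H^n$-components form the columns of a square matrix $Y$ with $Y\mathcal M^n$ dense in $\mathcal H^n$. So $\det Y$ has no zeros.

Choose a zero-free $\eta\in\mathcal M$ such that $\eta Y$ has entries in $\mathcal M$. The entries of the first row of $Y$ lie in $\operatorname{Dom}h$. Expanding along that row shows that the zero-free function $\det(\eta Y)$ lies in $\operatorname{Dom}h$, a contradiction. ∎

### 5.3 Failure in one variable

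Let $d=1$ and $\sum c_n=\infty$. Suppose that
$$\rho_n=\frac{\|z^{n-1}\|}{\|z^n\|}=\Big(\frac{c_n}{c_{n-1}}\Big)^{1/2}$$
tends to infinity along a subsequence. Along it, put
$$g_n=\frac{1}{\rho_n^{1/2}\|z^n\|}\cdot\frac{z^n-r^n}{z-r}.$$
Since $\|z^n\|\ge1$, we have $\|(z-r)g_n\|\le2\rho_n^{-1/2}$, which is (i). The coefficient of $z^{n-1}$ in $ag_n$ gives
$$\|ag_n\|\ge\rho_n^{1/2}\Big|\sum_{i<n}\hat a(i)r^i\Big|\ge\rho_n^{1/2}\Big(|a(r)|-\|a\|_{\mathcal M}\frac{r^n}{1-r}\Big),$$
which implies (ii). So $N^+$ is meagre in $\mathcal D$.

To construct such a kernel, take $1=n_1<n_2<\cdots$, set $\beta_{n_i}=2^{-i}$, and let all other $\beta_n$ vanish. Since $\sum\beta_n=1$, the radius of convergence is $1$ and $\sum c_n=\infty$. Also $c_{n_i}\ge2^{-i}$.

The number $c_{n_i-1}$ is the $(n_i-1)$-st Taylor coefficient of $(1-\sum_{l<i}2^{-l}t^{n_l})^{-1}$. This function is holomorphic near the closed disc, so its coefficients tend to zero. We may therefore choose $n_i$ inductively with $c_{n_i-1}<4^{-i}$. Then $c_{n_i}/c_{n_i-1}>2^i$ for $i\ge2$. ∎

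### 5.4 The positive cases

Assume that $\sum c_n<\infty$, or that $d=1$ and $(c_n)$ is nonincreasing. We prove that $\mathcal D=N^+$, which completes the proof of Theorem B. For the Dirichlet space of the disc, this can also be deduced from Richter's wandering subspace theorem [R].

Define $\nu^+$ in the same way as $\nu$, but allow only cyclic $a\in\mathcal B$. The multiplier in Lemma 2(b) is cyclic, so (3) holds for $\nu^+$ whenever $a$ is cyclic.

**Claim.** *If $g_j$ are polynomials and $\nu(g_j)\to0$, then $\nu^+(g_j)\to0$.*

By the definition of $\nu$ and the density of polynomials, there are polynomials $f_j$ with
$$\|1-f_j\|\to0,\qquad\|g_jf_j\|\to0.\tag{7}$$
We first arrange that $f_j$ has no zeros in the closed ball for large $j$.

If $\sum c_n<\infty$, the kernel is bounded. Then $f_j\to1$ uniformly, and there is nothing to do.

In the other case, $\|zf\|\ge\|f\|$ for all $f\in\mathcal H$. Hence for $|\lambda|<1$,
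$$\|(z-\lambda)f\|^2-\|(1-\bar\lambda z)f\|^2=(1-|\lambda|^2)\big(\|zf\|^2-\|f\|^2\big)\ge0.$$
After a slight dilation, we may assume that $f_j$ has no zeros on the circle. Replace each factor $z-\lambda$ of $f_j$ with $|\lambda|<1$ by $1-\bar\lambda z$. This does not increase $\|f_j\|$ or $\|g_jf_j\|$, and it does not decrease $|f_j(0)|$. Multiply by a unimodular constant to make $f_j(0)\ge0$. Since $\|1-f\|^2=1-2\operatorname{Re}f(0)+\|f\|^2$, property (7) is preserved.

In both cases $f_j$ is now cyclic for large $j$. Lemma 2(a) gives cyclic multipliers $a_j=\theta_jf_j\in\mathcal B$ with $\delta(a_j)\to0$ and $\|a_jg_j\|\to0$. The version of (3) for $\nu^+$ proves the claim.

Now let $h\in\mathcal D$. By Proposition 4, some sequence of polynomials $p_j$ converges to $h$ in $\mathcal D$, and hence pointwise. By the claim, we may pass to a subsequence with $\nu^+(p_{j+1}-p_j)<2^{-j}$. Choose cyclic $a_j\in\mathcal B$ with
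$$\delta(a_j)+\|a_j(p_{j+1}-p_j)\|_{\mathcal M}<2^{-j}.$$
By Lemma 1, $A_1=\prod a_j$ is cyclic. The series
$$A_1h=A_1p_1+\sum_jA_1(p_{j+1}-p_j)$$
converges in $\mathcal M$. Thus $h\in N^+$. ∎

## 6. Proof of Theorem C

We use principal branches. On the disc, $|\cos\log(1-\zeta)|\le\cosh(\pi/2)<3$. Therefore
$$|\arg\Psi|<\pi/20+\arcsin(3/5)<\pi/2.$$
Also $\Psi\in H^1(\mathbb D)$. Hence $a=e^{-\Psi}$ is a bounded outer function.

Regard $a$ as a function of $z_1$. By von Neumann's inequality it is a multiplier of $H^2_d$. By Beurling's theorem there are polynomials $p_j(z_1)$ with $ap_j\to1$ in $H^2(\mathbb D)$, which sits isometrically in $H^2_d$. So $a$ is cyclic and $h=1/a\in N^+$. Since $M_h=M_a^{-1}$,
$$\operatorname{Dom}M_h^*=\operatorname{Ran}M_a^*.$$

Suppose this range is invariant under multiplication by a linear form $\ell\neq0$. After a unitary change of the variables $z_2,\dots,z_d$, we have $\ell=\lambda z_1+\mu z_2$. By Douglas's range inclusion lemma, the inclusion $\operatorname{Ran}(M_\ell M_a^*)\subset\operatorname{Ran}M_a^*$ gives a constant $C$ with
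$$\|aM_\ell^*f\|\le C\|af\|\qquad(f\in H^2_d).\tag{8}$$

Put $(Sp)(\zeta)=\zeta^{-1}\int_0^\zeta p$. The formula $M_{z_i}^*z^\alpha=(\alpha_i/|\alpha|)\,z^{\alpha-\mathbf e_i}$ shows that for $f=z_2p(z_1)$,
$$aM_\ell^*f=\bar\lambda\,z_2\,a\,\frac{p-Sp}{z_1}+\bar\mu\,a\,Sp.\tag{9}$$
The two terms are orthogonal, because they have different degrees in $z_2$.

Take $p=p_j$. Then $\|af\|\le\|ap_j\|$ is bounded. By (8), both terms of (9) are bounded in norm, uniformly in $j$. For $0<x<1$, evaluate them at
$$z=\big(x,\sqrt{(1-x^2)/2},0,\dots,0\big),\qquad k(z,z)=\frac2{1-x^2}.$$
Let $j\to\infty$, using that $p_j\to e^{\Psi}$ locally uniformly. As $x\to1$ we obtain:

- if $\mu\ne0$, then $a(x)(Se^\Psi)(x)=O\big((1-x)^{-1/2}\big)$;
- if $\lambda\ne0$, then $1-a(x)(Se^\Psi)(x)=O\big((1-x)^{-1}\big)$.

In either case,
$$\int_0^xe^{\Psi(y)-\Psi(x)}\,dy=O\big((1-x)^{-1}\big).\tag{10}$$

Now $\Psi(1-e^{-s})=e^{s/10}(5+\cos s)$. At $x_n=1-e^{-(2n+1)\pi}$,
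$$\Psi(x_n)=4e^{\pi/10}e^{\pi n/5}<\tfrac{11}2\,e^{\pi n/5}.$$
For $2\pi n\le s\le2\pi n+\frac12$ we have $\Psi(1-e^{-s})\ge\frac{47}8e^{\pi n/5}$. The corresponding points $y=1-e^{-s}$ fill a subinterval of $[0,x_n]$ of length at least $\frac13e^{-2\pi n}$. So at $x=x_n$ the integral in (10) is at least
$$\tfrac13\exp\big(\tfrac38e^{\pi n/5}-2\pi n\big).$$
This is not $O(e^{2\pi n})$, contradicting (10). ∎

Theorem C also settles a question from the end of [JM, §4]. There $b$ is called a *numerator* of $h$ if $b=ah$ for nonzero multipliers $a,b$ with $M_a^*M_a+M_b^*M_b\le I$. Let $\mathcal H(b)$ be the space with kernel $(1-b(x)\overline{b(y)})k(x,y)$. Jury and Martin prove that $\operatorname{Dom}M_h^*\subset\bigcap_b\mathcal H(b)$, where $b$ runs over all numerators, and ask whether equality holds.

**Corollary 6.** *For the function $h$ of Theorem C, this inclusion is strict.*

*Proof.* By [JM2, Theorem 1.1], a multiplier $b$ of $H^2_d$ with $M_a^*M_a+M_b^*M_b\le I$ for some $a\neq0$ is not quasi-extreme. By [J], the space $\mathcal H(b)$ is invariant under multiplication by the coordinate functions whenever $b$ is not quasi-extreme. (For a constant numerator, $\mathcal H(b)=H^2_d$ as a set.) So the intersection is invariant under the coordinates. By Theorem C, $\operatorname{Dom}M_h^*$ is not. ∎
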